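# A short proof of the convergence theorem for deep Gaussian process regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osborne and Teckentrup bounded the Sobolev error of the posterior mean of a deep Gaussian process in terms of the fill distance of the design. Their proof rests on a sampling inequality whose known proofs use local polynomial approximation and a covering of the domain. We prove their theorem, including the sampling inequality, in about one page. We compare a function with a single design value inside a cone and integrate once. The only results about Sobolev spaces that the proof uses are the embedding theorem and the interpolation inequality.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. It satisfies the interior cone condition: every $x\in\Omega$ is the vertex of a cone in $\Omega$ of fixed angle and fixed radius $r$. Fix a real $\beta>d/2$. Write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$ and $|\cdot|$ for Euclidean norms.

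Let $U=\{u_1,\dots,u_N\}\subset\Omega$ be distinct design points, with fill distance
$$h=\sup_{x\in\Omega}\min_i|x-u_i|.$$
Write $g(U)=(g(u_i))_{i\le N}$. We observe $y=f(U)+\varepsilon$, where $f\in H^\beta(\Omega)$ and $\varepsilon\in\mathbb R^N$.

The prior has hidden layers $\theta$ and an output layer $F$, with $F\mid\theta\sim\mathcal{GP}(0,k_\theta)$. The law of $\theta$ is arbitrary, so this covers both the deep and the wide processes of [1]. As in [1], we assume that for almost every $\theta$ the reproducing kernel Hilbert space (RKHS) of $k_\theta$ is $H^\beta(\Omega)$, with
$$\|g\|_{k_\theta}\le a(\theta)\|g\|_\beta,\qquad \|g\|_\beta\le b(\theta)\|g\|_{k_\theta}.\tag{1}$$
Here $a$, $b$ and $k_\theta(x,x')$ are measurable in $\theta$. In the notation of [1], $a=C_{\rm low}^{-1}$ and $b=C_{\rm up}$.

For $\delta>0$, the posterior is the prior reweighted by $\exp(-|y-F(U)|^2/2\delta^2)$. Let $\langle\cdot\rangle$ denote posterior expectation, and put
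$$\hat f(x)=\langle F(x)\rangle,\qquad M=\max\{\langle a\rangle,\langle b\rangle,\langle ab\rangle\}.$$

**Theorem.** *Let $0\le\alpha\le\beta$. There is $C=C(\Omega,\alpha,\beta)$ such that, whenever $M<\infty$,*
$$\|f-\hat f\|_\alpha\le C h^{\beta-\alpha}\Big(\langle ab\rangle\|f\|_\beta+\delta^{-1}\langle b\rangle|\varepsilon|\Big)+Ch^{d/2-\alpha}\Big(|\varepsilon|+\delta\langle a\rangle\|f\|_\beta\Big).\tag{2}$$
*In particular:*

*(i) If $\varepsilon=0$, $\delta\le c\,h^{\beta-d/2}$ and $M\le M_0$, then*
$$\|f-\hat f\|_\alpha\le C(1+c)M_0\,h^{\beta-\alpha}\|f\|_\beta .$$

*(ii) If $\varepsilon\sim\mathcal N(0,\delta^2I)$, $\delta=cN^{-1/2}$ and $\mathbb E_\varepsilon M^2\le M_1^2$, then*
$$\mathbb E_\varepsilon\|f-\hat f\|_\alpha\le CM_1h^{\beta-\alpha}\big(\|f\|_\beta+N^{1/2}\big)+Cc\,h^{d/2-\alpha}\big(1+M_1N^{-1/2}\|f\|_\beta\big).$$

This is the main result of [1]: Theorem 6.1 for deep processes and Theorem 6.7 for wide ones. It has fewer hypotheses. We do not need the domination condition in Assumptions 4(ii) and 5(ii) of [1], the restriction $\alpha\le\min\{\tilde\beta,\lfloor\beta\rfloor\}$, or the restriction $h\le h_0$.

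The statement also corrects two slips in [1]. Section 5 shows that both corrections are necessary.

- The constant $C$ appears in the proof of Theorem 5.8 of [1] but is omitted from the statements.
- The last term of (2) is printed there with $\langle ab\rangle$ in place of $\langle a\rangle$. That form follows from (2) when $b\ge1$, which can always be arranged in (1) by enlarging $b$. With this normalisation, our hypotheses on $M$ are those of Assumptions 4(iii) and 5(iii) of [1].

## 2. Previous proofs and what is new

The proof in [1] conditions on the hidden layers. It applies an estimate for ordinary Gaussian processes adapted from Wynne, Briol and Girolami [2]. It then differentiates under the posterior expectation, using the domination condition, and interpolates to reach non-integer $\alpha$.

The estimate from [2] rests on the *sampling inequality*
$$\|g\|_\alpha\le C\big(h^{d/2-\alpha}|g(U)|+h^{\beta-\alpha}\|g\|_\beta\big),\qquad g\in H^\beta(\Omega),\tag{3}$$
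which both papers quote from [8].

This inequality contains the difficulty. Indeed, it is a special case of the theorem: take $k_\theta$ to be the reproducing kernel of $H^\beta(\Omega)$, and take $f=g$, $\varepsilon=-g(U)$ and $\delta=h^{\beta-d/2}$. Then $\hat f=0$, and (2) becomes (3). A complete proof of the theorem therefore has to prove (3).

Inequality (3) was developed by Duchon [3], Narcowich, Ward and Wendland [4], Wendland and Rieger [5], Madych [6], and Arcangéli, López de Silanes and Torrens [7, 8]; see also [9]. The proofs I know for Lipschitz domains and real $\beta$ have three parts:

1. Polynomials of degree below $\beta$ are shown to be stably determined by nearby design points, using unisolvent sets or norming sets.
2. A fractional Bramble–Hilbert lemma approximates $g$ locally by such polynomials.
3. The local estimates are summed over a covering of bounded overlap adapted to the boundary.

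Polynomial reproduction is still the standard tool; see [10] for a recent treatment.

**What is new** is a proof of (3), in this generality, that uses none of the three parts. It uses one design point at a time. The argument is the same for integer and fractional $\beta$, and the same near the boundary as in the interior. We also average over the hidden layers *before* applying (3). This removes the differentiation under the expectation and the hypothesis that it required.

Two ideas are borrowed. Comparing a function with nearby samples and absorbing the oscillation is familiar from the sampling of band-limited functions [11]. Pesenson used absorption to prove Poincaré-type inequalities for lattices on manifolds, by means of a covering and estimates of intermediate derivatives [12, 13]. Lemma 2 below is a form of the standard stability estimate for penalised least squares [2, 5].

## 3. The proof

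For an open set $A$, an integer $n\ge0$ and $0<\kappa<1$, put
$$[g]_{n,A}^2=\int_A|\nabla^ng|^2,\qquad [g]_{n+\kappa,A}^2=\iint_{A\times A}\frac{|\nabla^ng(z)-\nabla^ng(z')|^2}{|z-z'|^{d+2\kappa}}\,dz\,dz'.$$
Here $\nabla^ng$ is the full tensor of $n$th derivatives, so these seminorms are invariant under isometries. The square of the usual $H^s(A)$ norm is $[g]_{s,A}^2+\sum_{0\le n<s}[g]_{n,A}^2$. Using an equivalent norm changes only constants.

We use two textbook facts about a bounded Lipschitz domain $A$ [14, §§1.4.3–1.4.4]. Neither involves a set of sample points.

**(E) Embedding.** For $\beta>d/2$, $H^\beta(A)$ embeds continuously in $C^{0,\gamma}(\overline A)$ for some $\gamma>0$.

**(I) Interpolation.** For $0\le\alpha\le\beta$ there is $C$ such that, for all $t>0$,
$$t^\alpha\|g\|_{H^\alpha(A)}\le C\big(\|g\|_{L^2(A)}+t^\beta\|g\|_{H^\beta(A)}\big).$$

Taking $t$ small in (I) absorbs the intermediate derivatives. Thus, as usual, $\|g\|_{L^2(A)}^2+[g]_{\beta,A}^2$ is equivalent to $\|g\|^2_{H^\beta(A)}$.

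**Lemma 1.** *Inequality (3) holds for every $0\le\alpha\le\beta$ and every design $U$, with $C=C(\Omega,\alpha,\beta)$.*

*Proof.* By (I) with $t=h$, it suffices to treat $\alpha=0$.

Let $\omega$ be the volume of the unit ball. Let $\Gamma$ be an open cone with vertex $0$, radius $1$, and the angle given by the cone condition. By (E) on $\Gamma$,
$$|v(0)-v(z)|^2\le C_0|z|^{2\gamma}\big(\|v\|_{L^2(\Gamma)}^2+[v]_{\beta,\Gamma}^2\big),\qquad z\in\Gamma,\ v\in H^\beta(\Gamma).\tag{4}$$
Fix a closed ball $B_0\subset\Gamma$ so near the vertex that $C_0|z|^{2\gamma}\le1/(4\omega)$ on $B_0$. Its radius $\rho>0$ depends only on $\Gamma$ and $\beta$. Put $\ell=h/\rho$. If $\ell>r$, then $\|g\|_0\le(\ell/r)^\beta\|g\|_\beta$ and we are done. So assume $\ell\le r$.

Let $x\in\Omega$. By the cone condition, some map $z\mapsto x+\ell Qz$, with $Q$ orthogonal, sends $\Gamma$ into $A_x:=\Omega\cap B(x,\ell)$. It sends $B_0$ to a closed ball of radius $h$ in $\Omega$, and this ball contains a design point $u$. Apply (4) to $v(z)=g(x+\ell Qz)$, and use $g(x)^2\le2g(u)^2+2|g(x)-g(u)|^2$. After a change of variables, this gives
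$$g(x)^2\le2\sum_{u_i\in A_x}g(u_i)^2+\frac1{2\omega\ell^d}\Big(\|g\|_{L^2(A_x)}^2+\ell^{2\beta}[g]_{\beta,A_x}^2\Big).$$

Integrate over $x\in\Omega$. A given point, or pair of points, lies in $A_x$ only for $x$ in a set of measure at most $\omega\ell^d$. So Tonelli's theorem gives
$$\|g\|_0^2\le2\omega\ell^d|g(U)|^2+\tfrac12\|g\|_0^2+\tfrac12\ell^{2\beta}[g]_{\beta,\Omega}^2 .$$
Move $\frac12\|g\|_0^2$ to the left and substitute $\ell=h/\rho$. ∎

The Hölder exponent $\gamma$ serves only to produce the factor $\frac12$. The rate $h^\beta$ comes from scaling, which is why no high-order approximation is needed.

**Lemma 2.** *Let $k$ be a kernel with Gram matrix $K$ on $U$, and let $f$ belong to its RKHS. Put $m=\sum_ic_ik(\cdot,u_i)$ with $c=(K+\delta^2I)^{-1}y$, and put $e=f-m$. Then*
$$R:=\big(|e(U)|^2+\delta^2\|e\|_k^2\big)^{1/2}\le|\varepsilon|+\delta\|f\|_k .$$

*Proof.* We have $\delta^2c=y-m(U)=\varepsilon+e(U)$. By the reproducing property,
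$$\delta^2(f-e,e)_k=\delta^2c\cdot e(U)=\varepsilon\cdot e(U)+|e(U)|^2 .$$
Hence $R^2=\delta^2(f,e)_k-\varepsilon\cdot e(U)\le(\delta\|f\|_k+|\varepsilon|)R$. ∎

**Proof of the theorem.** Given $\theta$, the posterior of $F$ is Gaussian, and its mean is the function $m_\theta$ of Lemma 2 for $k=k_\theta$. By that lemma and (1), the error $e_\theta=f-m_\theta$ satisfies
$$|e_\theta(U)|\le|\varepsilon|+\delta a\|f\|_\beta,\qquad \|e_\theta\|_\beta\le\delta^{-1}b|\varepsilon|+ab\|f\|_\beta .\tag{5}$$

We check that these errors can be averaged. The map $\theta\mapsto e_\theta\in H^\beta(\Omega)$ is measurable, because its point values are measurable and point evaluations span a dense subspace of the dual of this separable space. By (5) it is integrable. The conditional variance of $F(x)$ is at most $k_\theta(x,x)$, which is at most $Cb^2$ by (1) and (E). So $F(x)$ is integrable too, and the tower property gives $f-\hat f=\langle e_\theta\rangle$.

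The norm of an average is at most the average of the norms, so (5) gives
$$|(f-\hat f)(U)|\le|\varepsilon|+\delta\langle a\rangle\|f\|_\beta,\qquad \|f-\hat f\|_\beta\le\delta^{-1}\langle b\rangle|\varepsilon|+\langle ab\rangle\|f\|_\beta .$$
Lemma 1, applied to $g=f-\hat f$, now gives (2).

Part (i) follows by substitution. Part (ii) follows from the Cauchy–Schwarz bounds $\mathbb E_\varepsilon|\varepsilon|\le\delta N^{1/2}$ and $\mathbb E_\varepsilon[M|\varepsilon|]\le M_1\delta N^{1/2}$. ∎

The remaining sections are not part of this proof.

## 4. The explicit priors and random designs

For completeness we recover the applications in [1, Corollaries 6.4 and 6.9]. The verification of (1) condenses the one in [1].

In these examples $\beta>d/2$ is an integer and $k$ is a Matérn kernel of smoothness $\beta-d/2$. We use three standard facts.

- The RKHS $\mathcal H_k$ is $H^\beta(\Omega)$, with an equivalent norm [15, Chapter 10].
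- Let $W$ be a Hilbert space, let $\Phi:\Omega\to W$, and put $(Tv)(x)=(v,\Phi(x))_W$. The RKHS of the kernel $(\Phi(x),\Phi(x'))_W$ is the range of $T$, with the quotient norm [16, Theorem 4.21].
- Multiplication is a bounded bilinear map on $H^\beta(\Omega)$. For smooth $\Psi:\mathbb R\to\mathbb R$, the map $w\mapsto\Psi\circ w$ sends bounded subsets of $H^\beta(\Omega)$ to bounded subsets [17, Chapter 13, §3].

By the second fact, if $T:W\to H^\beta(\Omega)$ is bounded and has a bounded right inverse $S$, then (1) holds with $a=\|S\|$ and $b=\|T\|$.

**Warping priors.** Here $\Omega$ is an interval and $k_\theta(x,x')=k(w(x),w(x'))$. By hypothesis in [1], the penultimate layer $w$ is almost surely a bijection of $\Omega$ with $\|w\|_{C^\beta}\le R_0$ and $|w'|\ge c_0>0$. Take
$$W=\mathcal H_k,\qquad Tv=v\circ w,\qquad Sg=g\circ w^{-1}.$$
Repeated differentiation of $(w^{-1})'=1/(w'\circ w^{-1})$ bounds $\|w^{-1}\|_{C^\beta}$. The chain rule and a change of variables then bound $\|T\|$ and $\|S\|$ uniformly in $w$.

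**Deep and wide mixture priors.** Here
$$k_\theta(x,x')=\sum_{j=1}^L\sigma_j(x)\sigma_j(x')k(x,x'),\qquad \sigma_j=w_j^2+\eta,\quad\eta>0.$$
By hypothesis, the penultimate layers satisfy $\|w_j\|_\beta\le R_0$ almost surely. Take
$$W=\mathcal H_k^L,\qquad Tv=\sum_j\sigma_jv_j,\qquad Sg=(g/\sigma_1,0,\dots,0).$$
The third fact, with $\Psi(t)=(t^2+\eta)^{\pm1}$, bounds $\|T\|$ and $\|S\|$ uniformly.

In each case $a$ and $b$ may be taken constant. So (i) and (ii) hold with $M_0$ and $M_1$ independent of the design and the data.

**Random designs.** Suppose the $u_i$ are i.i.d. with a density bounded away from zero. By the cone condition, a ball of radius $t\le r$ centred in $\Omega$ has probability at least $c_1t^d$. At most $Ct^{-d}$ such balls cover $\Omega$. Therefore
$$\mathbb P(h>2t)\le Ct^{-d}e^{-c_1Nt^d}.$$
Take $t^d$ to be a large multiple of $(\log N)/N$. Since $h\le\operatorname{diam}\Omega$, we get $\mathbb E h^p\le C_p((\log N)/N)^{p/d}$ for $p\ge0$ and $N\ge2$. For the priors above, (i) then gives
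$$\mathbb E_U\|f-\hat f\|_\alpha\le C\Big(\frac{\log N}N\Big)^{(\beta-\alpha)/d}\|f\|_\beta .$$
This implies the rate $N^{-(\beta-\alpha)/d+\epsilon}$ stated in [1].

## 5. Why the two corrections are necessary

In both examples $\alpha=0$, $\varepsilon=0$ and $\delta=h^{\beta-d/2}$. Let $k_*$ be the reproducing kernel of $H^\beta(\Omega)$.

**Without a normalisation, $\langle a\rangle$ cannot be replaced by $\langle ab\rangle$.** Fix $f\ne0$ and take $k_\theta=t^2k_*$, so that $a=1/t$ and $b=t$. The altered bound would read $\|f-\hat f\|_0\le 2Ch^\beta\|f\|_\beta$ for every $t>0$. But $\hat f\to0$ as $t\to0$, so this fails once $h$ is small.

**The constant must depend on $\Omega$.** Let $d=\beta=2$ and $k_\theta=k_*$. For $0<\tau<1$, let
$$\Omega=\{x:0<x_1<1,\ |x_2|<\tau x_1\}.$$
Fix a nonzero $\varphi\in C_c^\infty(0,1)$, and put $f(x)=x_2\varphi(x_1/\lambda)$ with $0<\lambda<1$. Choose $U$ within $\{x_2=0\}\cup\{x_1\ge\lambda\}$ so that $h\le2\tau\lambda$. Then $y=0$, so $\hat f=0$.

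Direct integration gives $\|f\|_0^2=c_\varphi\tau^3\lambda^4$ with $c_\varphi>0$. The derivatives of $f$ of order at most two are $O(1/\lambda)$ and are supported in a set of area at most $\tau\lambda^2$. Hence $\|f\|_2^2\le C_\varphi\tau$, and
$$\|f-\hat f\|_0\ge c'_\varphi\,\tau^{-1}h^2\|f\|_2$$
for designs with arbitrarily small $h$. No absolute constant works for all $\tau$.
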